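\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\numberwithin{equation}{section}

\def\pol{\operatorname{pol}}
\def\cone{\operatorname{cone}}
\def\Isom{\operatorname{Isom}}
\def\wlim{\mathop{\hbox{$\omega$-lim}}}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\D{\partial}
\def\ga{\gamma}
\def\si{\sigma}
\def\Si{\Sigma}
\def\tits{\partial_{T}}
\def\geo{\partial_{\infty}}
\def\Ch{\mathcal C}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\usepackage{hyperref}

\begin{document}

\title[Higher rank and periodic Morse flats]{A short proof of higher rank rigidity for CAT(0) spaces with a periodic Morse flat}
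\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stadler proved Ballmann's Higher Rank Rigidity Conjecture for CAT(0) spaces in which every geodesic lies in an $n$-flat and some periodic $n$-flat bounds no flat half-space. We give a short proof of this theorem by constructing the chambers and apartments at infinity directly. Beyond standard CAT(0) geometry it needs only Leeb's characterization of symmetric spaces and Euclidean buildings. The geometric group action in Stadler's theorem may be replaced by any isometric action with full limit set.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

Symmetric spaces and Euclidean buildings of higher rank are swept out by flats, and so are products of geodesically complete CAT(0) spaces. Ballmann has conjectured that among spaces with a geometric, that is, properly discontinuous and cocompact, group action there are no further examples.

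\begin{conj}[Higher Rank Rigidity]
Suppose that a locally compact CAT(0) space admits a geometric group action and that, for some $n\geq 2$, each of its geodesics is contained in an $n$-flat. Then it is a Riemannian symmetric space, a Euclidean building or a non-trivial metric product.
\end{conj}

The Riemannian case is due to Ballmann \cite{Ba85} and Burns--Spatzier \cite{BS87}. Stadler extended it to singular spaces which contain a suitable periodic flat. A flat $F\subset X$ is {\em periodic} if some group of isometries of $X$ preserves $F$ and acts geometrically on it. It is {\em Morse} if it is not the boundary of a flat half-space.

\begin{mainthm}[Stadler \cite{StII}]
Let $n\geq 2$ and let $X$ be a locally compact CAT(0) space with a geometric group action. Assume that every geodesic of $X$ is contained in an $n$-flat and that $X$ has a periodic Morse $n$-flat. Then $X$ is a Riemannian symmetric space, a Euclidean building or a non-trivial metric product.
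\end{mainthm}

The difficulty is that the Tits boundary $\tits X$ may have dimension larger than $n-1$ and need not be geodesically complete. The proof in \cite{StII} constructs a submetry of $\tits X$ and uses it to reduce to the case $\dim\tits X=n-1$. That case is treated in \cite{StI} by means of Lytchak's rigidity theorem \cite{Ly05}. The reduction draws on Morse quasiflats \cite{HKS22}, the structure theory of submetries \cite{KaLy22} and the classification of Riemannian foliations of spheres \cite{LW16}. Stadler later proved rigidity for all cocompact geodesically complete spaces with a non-trivial closed symmetric set at infinity \cite{St24}, again through submetries and building on \cite{StII}.

The proof given here uses none of these results. It also asks less of the group. We say that $\Isom(X)$ has {\em full limit set} if every point of $\geo X$ is a limit of points in one orbit. This holds whenever $X$ admits a cocompact action.

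\begin{introthm}\label{thm_A}
The Main Theorem remains true if, instead of a geometric group action, one only assumes that $\Isom(X)$ has full limit set.
\end{introthm}

\subsection{Strategy}

As in \cite{StI,StII}, the last step is the following theorem.

\begin{thm}[{Leeb \cite[Main Theorem]{Le00}}]\label{thm_leeb}
A locally compact, geodesically complete CAT(0) space whose Tits boundary is a connected thick irreducible spherical building is a Riemannian symmetric space or a Euclidean building.
\end{thm}

We check the building axioms by hand. Call a piece $D$ of a round $(n-1)$-sphere in $\tits X$ {\em tight} if the cone over $D$ from every point of $X$ is flat. The main observation is that $\cos|\xi,\cdot|$ is a {\em linear} function on $D$ for every $\xi\in\tits X$. Most of what follows then reduces to the fact that a non-negative linear function with an interior zero vanishes identically.

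Let $\si$ be the boundary of the periodic Morse flat. A pigeonhole argument shows that $\si$ is cut into tight chambers by finitely many walls. Limits of isometries spread these chambers over all of $\tits X$. This yields a finite reflection group $W$ and a type map $\delta:\tits X\to\si/W$. If $W$ is reducible, linearity gives the distance formula of a spherical join. If $W$ is irreducible, we use perspectivities to move any chamber into $\si$, and conclude that adjacent chambers always meet at angle $\pi$. The building axioms follow by induction along galleries.

Several ideas are borrowed. Finiteness of the singular set of $\si$ is a theorem of \cite{StI}, where it is also derived from intersections of parallel sets; Lemma~\ref{lem_finite} is a shorter route to it. Lemma~\ref{lem_open} is an argument of Hruska--Kleiner \cite{HK05}, in the form used in \cite{StI}. The chambers of $\si$, the use of common antipodes to obtain reflection symmetry, and a counterpart of the upper bound in Proposition~\ref{prop_bounds} appear in \cite{StII}. Limit maps are the operators of Guralnik--Swenson \cite{GS13}, and $\pi$-convergence is due to Papasoglu--Swenson \cite{PS09}. Tight sets are close relatives of the incompressible sets of \cite{GS13} and the very spherical sets of Balser--Lytchak \cite{BL06}, who make a similar use of interior points. Perspectivities are classical in the theory of buildings \cite{Ti74}. Proposition~\ref{prop_angle} is modelled on the transitivity of groups of projectivities, compare \cite{Kn88,Le00}.

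\subsection{Organization}

Section~\ref{sec_pre} lists the standard facts we use. Section~\ref{sec_tight} introduces tight sets and proves linearity. Section~\ref{sec_morse} finds the walls and chambers of $\si$. Section~\ref{sec_types} constructs the Weyl group, the type map and the apartments. Section~\ref{sec_final} treats the reducible and the irreducible case and completes the proof.

\section{Preliminaries}\label{sec_pre}

Our general references are \cite{BH99,KL97}. Distances are written $|x,y|$. A geodesic is an isometric embedding of an interval, so rays and lines are geodesics. CAT($\kappa$) spaces are assumed complete.

\subsection{CAT(1) spaces}

Let $Z$ be a CAT(1) space of diameter at most $\pi$. Points at distance $\pi$ are {\em antipodes}. A {\em round sphere} or {\em hemisphere} in $Z$ is an isometric copy of a Euclidean unit sphere or of a closed half of it. For a round sphere $H\subset Z$, let $\pol(H)$ be the set of points at distance $\frac\pi2$ from every point of $H$.

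\begin{lem}[{Lune Lemma, \cite[Lemma~2.5]{BB99}, \cite[Lemma~4.1]{Ly05}}]\label{lem_lune}
The set $\pol(H)$ contains the segment between any two of its points at distance less than $\pi$. The segments from $H$ to $\pol(H)$ define an isometric embedding of the spherical join $H\circ\pol(H)$ into $Z$.
\end{lem}

This is the product structure of the parallel set of the flat over $H$ in the Euclidean cone over $Z$. The hemispheres with boundary $H$ are the sets $H\circ\{\zeta\}$ with $\zeta\in\pol(H)$, and two different ones meet only in $H$. The {\em angle} between two of them is the distance between their centers. It equals the angle between their inner normals at any point of $H$. If it is $\pi$, we call the hemispheres {\em opposite}; their union is then a round sphere. For $H=\{p,\hat p\}$ the hemispheres are the geodesics from $p$ to $\hat p$, which we call {\em meridians}.

\subsection{CAT(0) spaces}

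Let $X$ be a locally compact CAT(0) space. The cone topology makes $X\cup\geo X$ compact, and for fixed $x\in X$ the angle $\angle_x$ is continuous in its two arguments \cite[II.9.2]{BH99}. We write $Z=\tits X$ for $\geo X$ with the metric
\[|\xi,\eta|=\sup_{x\in X}\angle_x(\xi,\eta).\]
It is a CAT(1) space. If it is a geodesic space, as spherical buildings of positive dimension are, this metric equals the associated length metric. For a ray $c$ asymptotic to $\xi$ and a Busemann function $b_\eta$ of $\eta$, the first variation formula and \cite[II.9.8]{BH99} give
\begin{equation}\label{eq_slope}
\lim_{t\to\infty}\frac{b_\eta(c(t))}{t}=-\cos|\xi,\eta|.
\end{equation}

If a line stays at bounded distance from a closed convex set, then this distance is constant, and the nearest point projection to the set maps the line to a parallel line \cite[II.2.12]{BH99}. The {\em parallel set} $P(V)$ of a flat $V$ is the union of all flats parallel to $V$. It is closed and convex and splits as $V\times Y$, so that $\tits P(V)=\tits V\circ\tits Y$. Conversely:

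\begin{thm}[{\cite[II.9.24]{BH99}}]\label{thm_join}
If every segment in $X$ extends to a line and $\tits X$ is the spherical join of two non-empty spaces, then $X$ is a non-trivial metric product.
\end{thm}

\subsection{Dynamics at infinity}

Fix $o\in X$ and a non-principal ultrafilter $\omega$ on $\N$. A sequence of isometries $\ga_k$ with $|o,\ga_ko|\to\infty$ defines a {\em limit map}
\[T:Z\to Z,\qquad T\xi=\wlim\ga_k\xi,\]
with {\em attracting} and {\em repelling points} $T^\pm=\wlim\ga_k^{\pm1}o\in Z$. All these limits are taken in the cone topology. Since each $\angle_x$ is continuous, $T$ is $1$-Lipschitz.

\begin{lem}[{$\pi$-convergence \cite{PS09}}]\label{lem_pi}
We have $|T^-,\xi|+|T^+,T\xi|\leq\pi$ for all $\xi\in Z$. In particular, $T$ sends every antipode of $T^-$ to $T^+$.
\end{lem}

\begin{proof}
We recall the argument, as given in \cite{StII}, since it needs no discreteness. For $x,y\in X$, the angles at the two finite vertices of the triangle $(x,\ga_k^{-1}y,\xi)$ add up to at most $\pi$. Thus $\angle_x(\ga_k^{-1}y,\xi)+\angle_y(\ga_kx,\ga_k\xi)\leq\pi$. Pass to the limit and take the supremum over $x$ and $y$.
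\end{proof}

\subsection{Spherical buildings}

Let $W$ be a finite group generated by reflections of a round sphere $\si$. Following \cite[Section~3.2]{KL97}, a {\em spherical building} modelled on $(\si,W)$ is a CAT(1) space with a family of isometric embeddings of $\si$, the {\em charts}, which is closed under precomposition with $W$ and satisfies two axioms. The images of charts are called {\em apartments}.
\begin{enumerate}
\item[(B1)] Any two points lie in a common apartment.
\item[(B2)] For charts $\iota,\iota'$, the map $\iota^{-1}\iota'$ is the restriction of an element of $W$.
\end{enumerate}
A building is {\em thick} if every wall bounds at least three half-apartments. A thick building is {\em irreducible} if $W$ is.

\section{Tight sets}\label{sec_tight}

Let $X$ be a locally compact CAT(0) space, $Z=\tits X$ and $n\geq2$. From now on, hemispheres have dimension $n-1$.

A {\em body} is a subset $D\subset Z$ isometric to the intersection of $S^{n-1}$ with a closed convex cone in $\R^n$ which has non-empty interior. We denote this cone by $\cone(D)$. {\em Interior points} of $D$ and {\em linear functions} on $D$ always refer to this model. Note that
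\begin{equation}\label{eq_zero}
\begin{gathered}
\text{a non-negative linear function on a body}\\
\text{which is zero at an interior point is zero everywhere.}
\end{gathered}
\end{equation}
For $x\in X$, $\eta\in Z$ and $t\geq0$, let $x+t\eta$ be the point at distance $t$ from $x$ on the ray $x\eta$.

\begin{dfn}
A body $D$ is {\em tight} if for every $x\in X$ the map $\cone(D)\to X$, $w\mapsto x+w$, is an isometric embedding.
\end{dfn}

\begin{lem}\label{lem_limit}
A limit map sends a tight set isometrically onto a tight set.
\end{lem}

\begin{proof}
Let $T=\wlim\ga_k$ and $x\in X$. The maps $t\eta\mapsto x+t\,\ga_k\eta$ are isometric embeddings of $\cone(D)$. Hence so is their pointwise limit $t\eta\mapsto x+t\,T\eta$. Both claims follow.
\end{proof}

\begin{prop}[Linearity]\label{prop_linear}
If $D$ is tight and $\xi\in Z$, then $\cos|\xi,\cdot|$ is linear on $D$.
\end{prop}

\begin{proof}
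Let $x,y\in X$. By the CAT(0) inequality, $w\mapsto|y,x+w|^2-|w|^2$ is convex on $\cone(D)$. So the function
\[\beta_{x,y}(w)=\lim_{t\to\infty}\frac{|y,x+tw|^2-|tw|^2}{2t}\]
is convex too. It is positively homogeneous, and $\beta_{x,y}(\eta)=b_\eta(y)-b_\eta(x)$ for $\eta\in D$. Therefore $\beta_{x,y}=-\beta_{y,x}$ is also concave, hence linear. By \eqref{eq_slope}, $-\cos|\xi,\cdot|$ is the pointwise limit of the linear functions $\frac1t\beta_{x,x+t\xi}$.
\end{proof}

\begin{lem}\label{lem_span}
Let $D$ be a tight set which is a spherical simplex.
\begin{enumerate}
\item If $\hat p$ is an antipode of an interior point of $D$, then $D$ and $\hat p$ lie in a round $(n-1)$-sphere.
\item If a round $(n-2)$-sphere $H$ contains a facet $P$ of $D$, then $D$ lies in a unique hemisphere with boundary $H$. We say that $D$ {\em spans} it.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\in D$ have an antipode $\hat p$. By linearity, along a unit speed segment in $D$ starting at $p$ we have $\cos|\hat p,\cdot|=-\cos t+c\sin t$ for some constant $c$. This function is at least $-1$, so $c\geq0$. By the triangle inequality it is at most $-\cos t$, so $c=0$. Thus every point of $D$ lies on a meridian from $p$ to $\hat p$. By the Lune Lemma, the meridians which start in $D$ form a copy of $\{p,\hat p\}\circ\Si_pD$, where $\Si_pD$ is the space of directions of $D$ at $p$.

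If $p$ is an interior point, this is a round $(n-1)$-sphere. For (2), take $p$ in the relative interior of $P$ and $\hat p\in H$. Then we obtain a hemisphere, and its boundary is $\{p,\hat p\}\circ\Si_pP=H$.
\end{proof}

\section{The boundary of a periodic Morse flat}\label{sec_morse}

For the rest of the paper, $X$ satisfies the hypotheses of Theorem~\ref{thm_A}. We assume that $X$ does not split off a line, since otherwise there is nothing to prove. Let $F$ be the periodic Morse $n$-flat. We identify $F$ with $\R^n$, with origin $o$, and $\si=\tits F$ with the unit sphere. By Bieberbach's theorem, some group $A$ of isometries of $X$ acts on $F$ cocompactly by translations. It fixes $\si$ pointwise.

\subsection{Singular directions}

For a linear subspace $V\subset F$, the parallel set $P(V)$ contains $F$ and is $A$-invariant. We call $V$ {\em singular} if $|\cdot,F|$ is unbounded on $P(V)$. A point $v\in\si$ is singular if $\R v$ is. Every line in a singular subspace is singular. The space $F$ itself is not singular: otherwise the second factor of $P(F)=F\times Y$ would contain a ray from each of its points, and $F$ would bound a flat half-space.

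\begin{lem}\label{lem_finite}
If $V$ is not singular, then the singular lines in $V$ are contained in finitely many proper subspaces of $V$.
\end{lem}

\begin{proof}
Let $|\cdot,F|\leq R$ on $P(V)$. For each singular line $\ell\subset V$ choose $x_\ell\in P(\ell)$ with $|x_\ell,F|=R+n$. Using $A$, we can place all these points in one compact set. Cover it by finitely many sets of diameter at most $1$. It suffices to show that lines $\ell_1,\dots,\ell_k$, $k\leq n$, whose points $x_1,\dots,x_k$ lie in the same set cannot span $V$. Suppose they do.

Let $\pi_i$ be the nearest point projection to $P(\ell_i)$. A line parallel to $\ell_j$ is at bounded distance from $F\subset P(\ell_i)$, so $\pi_i$ maps it to a parallel line. Hence $\pi_i$ maps $P(\ell_j)$ into itself, and
\[y=\pi_k\cdots\pi_2(x_1)\in Y:=\bigcap_{i=1}^kP(\ell_i).\]
Each $\pi_i$ is $1$-Lipschitz and moves $x_1$ by at most $1$. So $|y,x_1|<n$ and $|y,F|>R$.

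On the other hand, a line parallel to $\ell_j$ which meets $P(\ell_i)$ is contained in it. So for each $j$ the convex set $Y$ is a union of lines parallel to $\ell_j$. The translations along these lines are Clifford translations of $Y$, and thus translations of a Euclidean factor of $Y$ \cite[II.6.15]{BH99}. The orbits of the group they generate are mutually parallel flats, and the orbit of $o$ is $V$. Therefore $y\in P(V)$, a contradiction.
\end{proof}

\begin{lem}\label{lem_open}
If $v\in\si$ is not singular, then $\si$ contains a neighborhood of $v$ in $Z$.
\end{lem}

\begin{proof}
Let $|\cdot,F|\leq R$ on $P(\R v)$, and suppose that $|\xi_k,v|\to0$ with $\xi_k\notin\si$. Choose $x_k$ on the ray $o\xi_k$ with $|x_k,F|=R+1$. These rays converge to $ov$, so the points $x_k$ and their projections to $F$ converge to $v$. After passing to a subsequence, there are $a_k\in A$ with $a_kx_k\to x\in X$. Since the $a_k$ translate $F$, we have $a_ko\to-v$. Also $|a_k\xi_k,v|=|\xi_k,v|\to0$. So the rays $a_k(o\xi_k)$ converge to a line through $x$ from $-v$ to $v$. Thus $x\in P(\R v)$, although $|x,F|=R+1$.
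\end{proof}

\subsection{Walls, chambers and retractions}

A {\em wall} of $\si$ is the unit sphere of a singular hyperplane. A {\em chamber of $\si$} is the closure of a component of the complement of the walls.

\begin{prop}\label{prop_chambers}
There are finitely many walls, and their intersection is empty. Every chamber $C$ of $\si$ is tight and contains a non-empty open subset of $Z$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_finite} for $V=F$, finitely many hyperplanes contain all singular lines. Every singular hyperplane must be one of them, so there are finitely many walls. Now apply Lemma~\ref{lem_finite} to the non-singular hyperplanes in this list. It shows that the singular points outside the walls lie in finitely many subspaces of codimension at least two. Remove these from the interior of $C$. The remaining set $U$ is connected and dense in $C$. By Lemma~\ref{lem_open}, it is open in $Z$.

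Let $x\in X$ and $v\in U$, and let $E$ be an $n$-flat containing the ray $xv$. The set $\tits E\cap U$ is non-empty and closed in $U$. It is also open: a small closed ball of $Z$ around one of its points is a ball in $\si$, so it is filled by the concentric ball of the same radius in the round $(n-1)$-sphere $\tits E$. Hence $C\subset\tits E$. Since $x\in E$ was arbitrary, $C$ is tight.

If some $v\in\si$ were contained in all walls, then $\pm v\in C$. By tightness, every point of $X$ would lie on a line from $-v$ to $v$, and $X=P(\R v)$ would split off a line.
\end{proof}

\begin{prop}\label{prop_retract}
For each chamber $C$ of $\si$ there is a limit map $\rho_C:Z\to\si$ which fixes $\si$ pointwise and satisfies
\[|\rho_C\xi,w|=|\xi,w|\qquad\text{for all }\xi\in Z,\ w\in C.\]
The point $-\rho_C\xi\in\si$ is an antipode of $\xi$.
\end{prop}

\begin{proof}
Let $v\in C$ be a point such that $C$ contains a neighborhood of $v$ in $Z$. Choose $a_k\in A$ with $a_k^{-1}o\to v$, so that $a_ko\to-v$. The limit map $\rho_C=\wlim a_k$ fixes $\si$. It is $1$-Lipschitz, and together with $\pi$-convergence this gives
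\[|\rho_C\xi,v|\leq|\xi,v|,\qquad|\rho_C\xi,-v|\leq\pi-|\xi,v|.\]
By the triangle inequality both are equalities. So $\rho_C\xi$ lies on a meridian from $v$ to $-v$. This meridian starts inside $\si$, and it stays there because geodesics shorter than $\pi$ are unique. Thus $\rho_C\xi\in\si$.

The function $\cos|\rho_C\xi,\cdot|-\cos|\xi,\cdot|$ is non-negative and linear on $C$ and vanishes at $v$. By \eqref{eq_zero} it vanishes on $C$. Finally, $|\xi,-\rho_C\xi|\geq|\rho_C\xi,-\rho_C\xi|=\pi$.
\end{proof}

We write $\rho$ for $\rho_C$ when the choice of $C$ does not matter.

\begin{lem}\label{lem_isolated}
A hemisphere $\tau\subset Z$ which contains a chamber of $\si$ is opposite to every other hemisphere with the same boundary.
\end{lem}

\begin{proof}
Otherwise the center $\zeta$ of $\tau$ is the endpoint of a non-trivial segment in $\pol(\D\tau)$. By the Lune Lemma, every point of $\tau$ is then a limit of points outside $\tau$. But $\tau$ contains a non-empty open subset of $Z$.
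\end{proof}

\begin{lem}\label{lem_third}
Every wall $H$ of $\si$ bounds a hemisphere $\tau$ which is opposite to both halves $\si^\pm$ of $\si$ bounded by $H$. Every tight subset of $\si$ lies in a chamber of $\si$.
\end{lem}

\begin{proof}
Let $H=\tits V$. Choose $x_k\in P(V)$ with $|x_k,F|\to\infty$. Using $A$, we may assume that their projections to $F$ are bounded. The segments from these projections to $x_k$ subconverge to a ray in $P(V)$ whose endpoint is not in $\si$. Since $\tits P(V)$ splits off $H$, this endpoint lies in a hemisphere $\tau\neq\si^\pm$ with boundary $H$. By Lemma~\ref{lem_isolated}, $\tau$ is opposite to $\si^+$ and $\si^-$.

Let $\zeta$ be the center of $\tau$ and $u$ that of $\si^+$. Then $\cos|\zeta,\cdot|=-|\langle u,\cdot\rangle|$ on $\si$. By linearity, a tight subset of $\si$ lies on one side of $H$. This holds for every wall.
\end{proof}

\section{Types and apartments}\label{sec_types}

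\subsection{The Weyl group}

The limit set is used in the next lemma and in Proposition~\ref{prop_bounds}, and nowhere else.

\begin{lem}\label{lem_transport}
Let $D$ be tight, $\xi\in D$, and $\hat\xi$ an antipode of $\xi$. Then some isometry from $D$ onto a tight set sends $\xi$ to $\hat\xi$.
\end{lem}

\begin{proof}
Choose isometries $\ga_k$ with $\ga_ko\to\hat\xi$. Put $T=\wlim\ga_k$, $S=\wlim\ga_k^{-1}$ and $\zeta=T^-=S^+$. By $\pi$-convergence, $S\xi=\zeta$ and $T(-\rho\zeta)=\hat\xi$. So the map $\eta\mapsto T(-\rho S\eta)$ sends $\xi$ to $\hat\xi$. The maps $S$, $\rho$ and $T$ send tight sets isometrically onto tight sets. So does the antipodal map of $\si$, by Lemma~\ref{lem_third}, because it permutes the chambers of $\si$.
\end{proof}

\begin{cor}\label{cor_reflect}
The reflection $r$ of $\si$ at a wall permutes the walls.
\end{cor}

\begin{proof}
Let $v$ be an interior point of a chamber of $\si$. The points $v$ and $rv$ have a common antipode in the hemisphere $\tau$ of Lemma~\ref{lem_third}. Applying Lemma~\ref{lem_transport} twice, we find a tight set $D$ with interior point $rv$. The tight set $\rho D\subset\si$ also has $rv$ as an interior point, and it lies in a chamber. So $rv$ is not on a wall. Hence the involution $r$ preserves the union of the walls.
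\end{proof}

Let $W$ be the group generated by these reflections. It permutes the unit normals of the walls, which form a finite spanning set of $\R^n$. So $W$ is a finite reflection group without fixed points on $\si$. By the standard theory \cite[Chapter~V, \S3]{Bo68}, its mirrors are the walls, and each chamber of $\si$ is a simplex which meets every $W$-orbit exactly once. Fix one such chamber $\Delta$.

\begin{dfn}
A {\em chamber} is a tight subset of $Z$ isometric to $\Delta$. A {\em panel} is a facet of a chamber. A {\em gallery} is a finite sequence of chambers in which consecutive ones have a panel in common.
\end{dfn}

Every point of $Z$ has an antipode in $\si$, so by Lemma~\ref{lem_transport} it lies in a chamber. Limit maps send chambers to chambers. By Lemma~\ref{lem_third}, a chamber contained in $\si$ is a chamber of $\si$ in the earlier sense.

Let $C,C'$ be chambers of $\si$ with a common panel. The points $\rho_C\xi$ and $\rho_{C'}\xi$ have the same distance to each point of this panel. So they are equal, or they are exchanged by the reflection at its wall. Consequently the orbit $W\rho_C\xi$ does not depend on $C$. Its unique point in $\Delta$ is the {\em type} $\delta\xi$ of $\xi$. The map
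\[\delta:Z\to\Delta\]
is $1$-Lipschitz and restricts to an isometry from each chamber onto $\Delta$.

\subsection{Apartments}

We define a {\em chart} to be an isometric embedding $\iota:\si\to Z$ with $\delta\iota=\delta|_\si$, and an {\em apartment} to be the image of a chart.

\begin{lem}\label{lem_apt}
\begin{enumerate}
\item A chart $\iota$ sends chambers to chambers. Every chamber with an interior point in $\iota(\si)$ is the image of a chamber of $\si$.
\item The charts satisfy {\rm(B2)}.
\item A round $(n-1)$-sphere which contains a chamber of $\si$ is an apartment.
\item Every chamber $D$ lies in an apartment in which the chamber antipodal to $D$ is a chamber of $\si$.
\end{enumerate}
\end{lem}

\begin{proof}
Observe that a point of a chamber is interior exactly if its type is interior to $\Delta$.

(1) Let $v$ be an interior point of a chamber $C$ of $\si$, and let $D$ be any chamber containing $\iota v$. For $w\in C$ consider the function
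\[\eta\mapsto\cos|\delta w,\delta\eta|-\cos|\iota w,\eta|\]
on $D$. It is linear, it is non-negative because $\delta$ is $1$-Lipschitz, and it vanishes at the interior point $\iota v$. So it vanishes on $D$. Evaluating at the point of $D$ of type $\delta w$ shows that this point is $\iota w$. Hence $\iota C=D$, which proves both claims.

(2) The map $\iota^{-1}\iota'$ is the restriction of an orthogonal map $g$ to a subset of $\si$ whose cone is convex. It preserves types, so this cone is covered by the finitely many subspaces $\ker(g-w)$, $w\in W$. Being convex, it lies in one of them.

(3) Let the sphere $s$ contain the chamber $C$ of $\si$, and let $f:s\to\si$ be the isometry which fixes $C$. Both $f$ and $\rho_C$ preserve the distances to all points of $C$, and these distances determine a point of $\si$. So $f=\rho_C|_s$, and $f^{-1}$ is a chart.

(4) Let $\xi$ be an interior point of $D$. Its antipode $-\rho\xi$ is an interior point of a chamber $C$ of $\si$. By Lemma~\ref{lem_span}, $C$ and $\xi$ lie in a round $(n-1)$-sphere. This is an apartment by (3), and it contains $D$ by (1).
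\end{proof}

By (2), each apartment has well-defined walls, reflections and half-apartments. By (2) and (4), a panel contained in an apartment is a facet of exactly two of its chambers. By (4), any two chambers are joined by a gallery.

\subsection{A distance estimate}

For $v\in\Delta$ put $v^*=\delta(-v)$.

\begin{prop}\label{prop_bounds}
For all $\xi,\eta\in Z$ we have
\[|\delta\xi,\delta\eta|\leq|\xi,\eta|\leq\pi-|(\delta\xi)^*,\delta\eta|.\]
In particular, every antipode of $\xi$ has type $(\delta\xi)^*$.
\end{prop}

\begin{proof}
Only the upper bound is new. Choose a limit map $T$ with $T^-=\xi$. For each chamber $D$ there is an isometry $\theta_D$ of $\Delta$ with $\delta T=\theta_D\delta$ on $D$. If $D$ and $D'$ have a common panel, then $\theta_D$ and $\theta_{D'}$ agree on a facet of the simplex $\Delta$, so they are equal. Following galleries, we see that $\theta_D$ does not depend on $D$. Hence $T$ preserves distances between types.

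The point $\hat\xi=-\rho\xi$ has type $(\delta\xi)^*$, and $T\hat\xi=T^+$. By $\pi$-convergence,
\[\pi-|\xi,\eta|\geq|T\hat\xi,T\eta|\geq|\delta T\hat\xi,\delta T\eta|=|(\delta\xi)^*,\delta\eta|.\qedhere\]
\end{proof}

\begin{cor}\label{cor_half}
A round $(n-1)$-sphere which contains a half-apartment is an apartment.
\end{cor}

\begin{proof}
Extend a chart from the given half to an isometry of $\si$ onto the sphere. The type of a point determines the type of its antipodes, so the extension preserves types on the other half as well.
\end{proof}

\section{Rigidity}\label{sec_final}

\subsection{Reducible Weyl groups}

\begin{prop}\label{prop_split}
If $W$ is reducible, then $Z$ is a non-trivial spherical join.
\end{prop}

\begin{proof}
There is a non-trivial $W$-invariant orthogonal decomposition $\R^n=V_1\oplus V_2$, and the normal of each wall lies in $V_1$ or $V_2$. Then $\Delta=\Delta_1\circ\Delta_2$, where $\Delta_i=\Delta\cap V_i$ and $\Delta_i^*=\Delta_i$. Put $Z_i=\delta^{-1}(\Delta_i)$. By Proposition~\ref{prop_bounds}, every point of $Z_1$ has distance $\frac\pi2$ from every point of $Z_2$.

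Each $\xi\in Z$ lies in a chamber, where it can be written as $\xi=\cos a\;\xi_1+\sin a\;\xi_2$ with $\xi_i\in Z_i$ and $a\in[0,\frac\pi2]$. Let $\eta=\cos b\;\eta_1+\sin b\;\eta_2$ be a second point. Linearity in each variable gives
\[\cos|\xi,\eta|=\cos a\cos b\,\cos|\xi_1,\eta_1|+\sin a\sin b\,\cos|\xi_2,\eta_2|.\]
So $Z$ embeds isometrically into $Z_1\circ Z_2$, by a map which is the identity on $Z_1$ and $Z_2$. Any $\xi_1\in Z_1$ and $\xi_2\in Z_2$ are joined by a geodesic in $Z$, and by only one geodesic in the join. Hence the embedding is onto.
\end{proof}

\subsection{Perspectivities}

For a panel $P$, let $\Ch(P)$ be the set of chambers with facet $P$. Given a wall $H\supset P$ of an apartment, each $D\in\Ch(P)$ spans a hemisphere with boundary $H$ (Lemma~\ref{lem_span}). The {\em angle} between two chambers in $\Ch(P)$ is the angle between these hemispheres. It does not depend on $H$, since it is the angle between the inner normals of the chambers at an interior point of $P$.

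\begin{lem}\label{lem_persp}
Let $H$ be a wall of an apartment, and suppose that $H$ contains a panel of $\si$. Then for every panel $Q\subset H$, spanning is a bijection from $\Ch(Q)$ to the set of all hemispheres with boundary $H$.
\end{lem}

\begin{proof}
Let $P\subset H$ be a panel of $\si$. The two chambers of $\si$ in $\Ch(P)$ meet at angle $\pi$, so they span different hemispheres with boundary $H$. A given hemisphere $\tau$ with boundary $H$ differs from at least one of them. By Lemma~\ref{lem_isolated} and Lemma~\ref{lem_apt}(3), its union with that one is an apartment. This apartment has $H$ as a wall, because $P\subset H$. So its half $\tau$ contains exactly one chamber of $\Ch(Q)$.
\end{proof}

For any two panels $Q,Q'$ in such a wall we obtain an angle preserving bijection $\Ch(Q)\to\Ch(Q')$. We call it a {\em perspectivity}.

\begin{prop}\label{prop_angle}
Suppose that $W$ is irreducible. Then for every panel $Q$, the set $\Ch(Q)$ has at least three elements, and any two of them meet at angle $\pi$.
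\end{prop}

\begin{proof}
By Lemma~\ref{lem_apt}(4), some wall contains both $Q$ and a panel of $\si$. After a perspectivity we may therefore assume that $Q$ lies in a wall $H$ of $\si$. The first claim now follows from Lemma~\ref{lem_third}. For the second we must show that every hemisphere $\tau$ with boundary $H$ is opposite to all the others. By Lemma~\ref{lem_isolated}, we may assume that $\tau$ is not one of the halves $\si^\pm$. Then $s=\si^+\cup\tau$ is an apartment. We will move a chamber of $\tau$ into $\si$ by two perspectivities.

Since $W$ is irreducible and $n\geq2$, the apartment $s$ has a wall $H'$ which is neither equal nor orthogonal to $H$. Let $r$ be the reflection of $s$ at $H'$, and let $s^\pm$ be the halves of $s$ bounded by $H'$. Both $H'$ and $rH$ differ from $H$. So each of them contains a panel which lies in $\si^+$ but not in $H$. The two chambers of $s$ at such a panel are chambers of $\si$.

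For $H'$ this has two consequences. By Lemma~\ref{lem_persp} and the first claim, $H'$ bounds a hemisphere $\tau'\neq s^\pm$. Moreover, each of $s^\pm$ contains a chamber of $\si$, so $s^+\cup\tau'$ and $s^-\cup\tau'$ are apartments. The map
\[\bar r:s^+\cup\tau'\to s^-\cup\tau'\]
which is $r$ on $s^+$ and the identity on $\tau'$ is a type preserving isometry.

Next choose a panel $P\subset H$ such that $rP$ lies in $\si^+$ but not in $H$. Let $D\in\Ch(P)$ be the chamber in $\tau$. Then $rD$ is a chamber of $\si$. Label the halves of $s$ so that $D\subset s^+$. Let $\alpha$ be the half of the apartment $s^+\cup\tau'$ which contains $D$ and has $P$ in its boundary. Let $P'\subset\D\alpha$ be the panel antipodal to $P$, and let $E\in\Ch(P')$ be the chamber in $\alpha$. Since $P\not\subset H'$, the panel $P'$ lies in $\tau'$ but not in $H'$. Hence $E\subset\tau'$, and $\bar r$ fixes $E$. Thus the half-apartment $\bar r\alpha$ contains $E$ and $rD$, and its boundary contains $P'$ and $rP$.

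The walls $\D\alpha$ and $\D(\bar r\alpha)$ contain the panels $P$ and $rP$ of $\si$, respectively. They define perspectivities
\[\Ch(P)\to\Ch(P')\to\Ch(rP),\qquad D\mapsto E\mapsto rD.\]
By Lemma~\ref{lem_isolated}, $rD$ meets all other chambers of $\Ch(rP)$ at angle $\pi$. So $D$ meets all other chambers of $\Ch(P)$ at angle $\pi$. By Lemma~\ref{lem_persp}, $\tau$ is opposite to all other hemispheres with boundary $H$.
\end{proof}

\subsection{The building at infinity}

\begin{proof}[Proof of Theorem~\ref{thm_A} and the Main Theorem]
Every segment in $X$ lies in a flat and hence extends to a line. If $W$ is reducible, then $X$ is a non-trivial product by Proposition~\ref{prop_split} and Theorem~\ref{thm_join}. So let $W$ be irreducible. We claim that our charts make $Z$ a spherical building modelled on $(\si,W)$. They are closed under precomposition with $W$, and they satisfy (B2) by Lemma~\ref{lem_apt}.

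Since the chambers cover $Z$, axiom (B1) follows once any two chambers lie in a common apartment. We prove this by induction along a gallery, starting from Lemma~\ref{lem_apt}(4). Suppose that chambers $E$ and $D$ lie in an apartment $s$, and that a chamber $D'\not\subset s$ shares a panel $P$ with $D$. Let $H$ be the wall of $s$ through $P$, and let $s^+$ be the half of $s$ bounded by $H$ which contains $E$. By Proposition~\ref{prop_angle}, $D'$ meets the chamber of $s^+$ in $\Ch(P)$ at angle $\pi$. So the hemisphere $\tau$ with boundary $H$ spanned by $D'$ is opposite to $s^+$. By Corollary~\ref{cor_half}, $s^+\cup\tau$ is an apartment, and it contains $E$ and $D'$. This proves the claim.

Every $\Ch(P)$ has at least three elements, so the same construction gives a third half-apartment at every wall. Hence the building $Z$ is thick. It is irreducible because $W$ is, and connected because $n\geq2$. By Theorem~\ref{thm_leeb}, $X$ is a Riemannian symmetric space or a Euclidean building.
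\end{proof}

\end{document}
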